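\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\sla}[1]{#1\!\!\!/}
\begin{document}

\begin{center}
{\Large\bf Current--Current and Multi-Quark Operators\\[1mm]
to All Orders without Evanescent Operators}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that local quark operators without derivatives and without penguin
contractions can be renormalized in dimensional regularization, to all orders,
without evanescent operators. The Dirac structure of each bare diagram is mapped
to an ordinary four-dimensional matrix by a projection that respects products.
Minimal subtraction on the physical operators is then sufficient. No finite
counterterms arise, and Fierz identities and chiral symmetry hold exactly. We
prove that the projection is unique up to a change of basis and explain why it
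cannot cover penguin diagrams. We use it to derive a closed formula for the
two-loop anomalous dimension of operators with any number of quarks, in any gauge
group. The formula reproduces known three-, four- and six-quark results and
completes the NLO running of the scalar $\Delta B=2$ six-quark operators for any
number of flavours.
\end{abstract}

\section{Introduction}

\subsection{General View}

The evolution of a weak Hamiltonian is governed by the anomalous dimension matrix
of its operators. In $D=4-2\eps$ dimensions the physical operators do not close
under renormalization, because every loop generates longer strings of Dirac
matrices. The standard treatment \cite{BW,DG,HN} is described in section 6.9 of
Buras' lectures \cite{Buras}. One introduces evanescent operators, calculates their
insertions, and removes their mixing into physical operators by finite
counterterms. These counterterms modify the master formula for the anomalous
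dimension.

The procedure becomes heavier at each order. The recent four-loop calculation for
the current--current operators $Q_\pm$ \cite{BST} uses eight evanescent operators.
To keep $Q_+$ and $Q_-$ from mixing, their definitions contain adjusted constants,
some of which depend on the number of flavours.

Three earlier approaches address this problem.
\begin{itemize}
\item Kr\"ankl and Manashov \cite{KM}, following \cite{VVDK}, renormalize
three-quark operators with open spinor indices. This avoids finite counterterms
and preserves Fierz identities, and it has been carried to three and four loops
\cite{Gracey,KV}. The counterterms, however, contain a growing set of evanescent
structures. These have to be multiplied in $D$ dimensions and can be dropped only
at the end.
\item Aebischer, Pesut and Polonsky \cite{APP} work at NLO. They define the second
generation of evanescent operators in terms of the first, so that the finite mixing
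into physical operators cancels.
\item Adel and Yao \cite{AY} attach to each external fermion a projector on one
spinor state of the extra dimensions, and insert the usual $D$-dimensional
operators. They report that their renormalization group results disagree with those
obtained with evanescent operators.
\end{itemize}

We take the open indices from \cite{KM} and the projector from \cite{AY}. The
additional observation concerns the orientation of the lines. If all antiquarks are
written as charge conjugate quarks, and the \emph{same} projector is then used on
every line, the projection respects products of Dirac structures. It can therefore
be applied before renormalization. In \cite{AY} the projector acts on $u$ and
$\bar u$ alike, which in our orientation means opposite projectors for quarks and
antiquarks.

\subsection{Strategy}

Section 2 constructs the projection. Section 3 proves the all-order theorem, treats
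matching and changes of scheme, and establishes the limits of the method. Section 4
contains an explicit two-loop calculation for an arbitrary number of quark fields.
Section 5 compares it with the literature and applies it to six-quark operators.

\subsection{What is New}

\begin{itemize}
\item Penguin-free operators can be renormalized to all orders on the
four-dimensional operator basis alone. The uncorrected master formula for the
anomalous dimension is then exact (Theorem 1).
\item The reduction that achieves this is unique up to a change of basis
(Theorem 2).
\item Formula (\ref{master2}) gives the two-loop anomalous dimension for any number
of quarks, any spin and any gauge group. A general two-loop treatment was available
for four fermions \cite{ADMPV}.
\item Table 1 gives the two-loop anomalous dimensions of all nine multiplets of
scalar six-quark operators. Five were known \cite{BuW}. To our knowledge the other
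four are new.
\end{itemize}

\section{The Dirac Algebra of Open Lines}

\subsection{Preliminaries}

We work in Euclidean space, in a gauge theory with Dirac fermions and vector
couplings, and write $a=\alpha_s/4\pi$. Consider
\begin{equation}\label{O}
O=\psi_1\otimes\psi_2\otimes\dots\otimes\psi_n
\end{equation}
with all spinor and colour indices open. Each $\psi_i$ is a quark field or a charge
conjugate quark field. In the second case the fermion line is simply read
backwards, with generators $-T^{aT}$. Along every line, matrices are ordered from
the operator outwards.

We call $O$ \emph{penguin-free} if no flavour occurs in it both as a quark and as an
antiquark. This class contains the current--current operators with four different
flavours, all $\Delta F=2$ operators of dimension six, baryon currents and
$\Delta B=2$ six-quark operators.

A physical operator is $Q=vO$, where the row vector $v$ is a numerical tensor built
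from four-dimensional Dirac matrices and colour tensors. Any $\gamma_5$ resides in
$v$. As in \cite{Buras},
\begin{equation}
O^{(0)}=ZO,\qquad \gamma=Z^{-1}\frac{dZ}{d\ln\mu}
=a\gamma^{(0)}+a^2\gamma^{(1)}+\dots
\end{equation}

External momenta and polarizations are four-dimensional. After the loop
integrations a diagram is a sum of \emph{Dirac structures}. These are products of
$\gamma$-matrices on the open lines, in which each index is contracted either with
another $\gamma$-matrix or with a four-dimensional vector. Closed quark loops
contain no $\gamma_5$ and are traced as usual.

\subsection{Generators}

Let $\gamma^{(i)}_\mu$ act on line $i$ and define
$x_{ij}=x_{ji}=\gamma^{(i)}_\mu\gamma^{(j)}_\mu$. For distinct $i,j,k,l$ the Clifford
relation gives
\begin{equation}\label{rel}
\{x_{ij},x_{jk}\}=2x_{ik},\qquad [x_{ij},x_{kl}]=0 .
\end{equation}
The dimension $D$ does not appear here. This algebra is known from the duality
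between spinor representations and $so(n)$; see Wenzl \cite{Wenzl}.

\medskip\noindent{\bf Lemma 1.} \emph{A Dirac structure that contains no external
vectors is a linear combination of monomials in the $x_{ij}$, with coefficients
polynomial in $D$.}

\smallskip\noindent\emph{Proof.} Exchanging two neighbouring matrices on a line
gives a sign and a term with two matrices fewer. A pair contracted within one line
can thus be brought together and replaced by $D$. The remaining matrices can be
brought into the order in which they occur in a monomial. The claim follows by
induction on the number of matrices. $\square$

\subsection{The Vacuum Projection}

Write $\gamma_\mu=\bar\gamma_\mu+\gamma_5\hat\gamma_\mu$. Here $\bar\gamma_\mu$ and
$\gamma_5$ are $4\times4$ matrices. The $\hat\gamma_\mu$ generate the Clifford algebra
of the extra dimensions and commute with them.

On every open line, replace the string of hatted matrices by the sum of its complete
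Wick contractions, with the usual fermionic signs and
\begin{gather}
\langle\hat\gamma_\mu\hat\gamma_\nu\rangle=2\Pi_{\mu\nu},\qquad
\Pi+\Pi^T=\hat\delta,\nonumber\\
\Pi^2=\Pi,\qquad \Pi\Pi^T=\Pi^T\Pi=0,\qquad {\rm tr}\,\Pi=-\eps .\label{wick}
\end{gather}
Odd strings give zero. Since all hatted indices are contracted, the $\Pi$'s form
closed chains. A chain gives $-\eps$ if all its links have the same orientation, and
zero otherwise.

The result for a structure $X$ is denoted by $\pi(X)$. It is a tensor product of
$4\times4$ matrices, or a sum of such products, with coefficients polynomial in
$\eps$. At $\eps=0$ it is the four-dimensional value of $X$. For instance, with
$\bar x=\bar\gamma_\mu\otimes\bar\gamma_\mu$,
\begin{equation}
\pi(\gamma_\mu\gamma_\nu\otimes\gamma_\mu\gamma_\nu)=\bar x^2,\qquad
\pi(\gamma_\mu\gamma_\nu\otimes\gamma_\nu\gamma_\mu)=8-4\eps-\bar x^2 .
\end{equation}

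\medskip\noindent{\bf Lemma 2.} \emph{The map $\pi$ respects all identities of the
$D$-dimensional Clifford algebra, and}
\begin{equation}\label{mult}
\pi(XY)=\pi(X)\,\pi(Y),\qquad \pi(x_{ij})=\bar x_{ij} .
\end{equation}

\noindent The proof has three steps.

\smallskip\noindent{\bf Step 1:} Take $D=4+2r$ with an integer $r\ge0$. On each line
set $\hat\gamma_{2m-1}=b_m+b_m^\dagger$ and $\hat\gamma_{2m}=i(b_m^\dagger-b_m)$, where
the $b_m$ are $r$ fermionic oscillators. The vacuum two-point function is
$\delta_{\mu\nu}+iJ_{\mu\nu}$, with $J^T=-J$ and $J^2=-1$. This is (\ref{wick}) at
$\eps=-r$. By Wick's theorem $\pi(X)=\langle0|X|0\rangle$, where $|0\rangle$ is the
oscillator vacuum of all lines.

\smallskip\noindent{\bf Step 2:} Every $X$ is invariant under rotations of the extra
dimensions. Up to a constant, the generator of the simultaneous rotation of the $r$
planes $(2m-1,2m)$ is the total occupation number of all lines. Hence $X$ conserves
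this number. The only oscillator state with occupation number zero is $|0\rangle$, so
$X|0\rangle=\pi(X)|0\rangle$. This gives the first equation in (\ref{mult}). The
second holds because odd strings have no vacuum expectation value.

\smallskip\noindent{\bf Step 3:} Both sides of (\ref{mult}) are polynomials in $\eps$.
They agree at $\eps=0,-1,-2,\dots$, so they agree identically. The same argument
applies to the images of the two sides of any Clifford identity. $\square$

\medskip
In practice one can either use (\ref{wick}), or write a structure in terms of the
$x_{ij}$ and put a bar on each of them.

\section{Renormalization to All Orders}

\subsection{Master Formula}

Let $G$ be a Green function with one insertion of $O^{(0)}$ and any number of
renormalized elementary fields, expressed through the renormalized coupling and
masses.

\medskip\noindent{\bf Theorem 1.} \emph{Let $O$ be penguin-free. There is a unique
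matrix
\begin{equation}\label{Z}
Z=1+\sum_{k\ge1}\frac{Z_k(a)}{\eps^k},
\end{equation}
acting on the four-dimensional spinor indices and the colour indices of $O$, such that
$Z^{-1}\pi(G)$ is finite at $\eps=0$ for every $G$, to all orders in $a$. It has the
following properties.
\begin{itemize}
\item[(i)] The limit of $Z^{-1}\pi(G)$ is the four-dimensional limit of a Green
function renormalized in $D$ dimensions by local counterterms.
\item[(ii)] The anomalous dimension is
\begin{equation}\label{master}
\gamma=-2a\,\frac{\partial Z_1}{\partial a}.
\end{equation}
\item[(iii)] $Z$ commutes with Lorentz and global colour transformations, with
$\gamma_5$ on each line separately, and with permutations of lines in the same colour
representation.
\end{itemize}}

We use the standard locality theorem of dimensional renormalization
\cite{BM,Collins}. It states that, once the subdivergences of a diagram are removed by
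counterterms, the remaining poles are polynomial in momenta and masses, with degree
equal to the superficial degree of divergence. The counterterms may have arbitrary
finite parts.

\smallskip\noindent{\bf Step 1: Counterterms in $D$ dimensions.}
By flavour conservation, a subgraph that contains the operator has at least $n$
external quark lines. By power counting it diverges only if it has exactly these lines
and no others. The divergence is then logarithmic and contains no momenta or masses.

By Lemma 1 this divergence is a combination of monomials in the $x_{ij}$, multiplied
by colour matrices and by Laurent series in $\eps$. We subtract the pole parts of these
series. Induction on the number of loops gives a matrix
\begin{equation}
W=1+\sum_{k\ge1}\frac{W_k}{\eps^k}
\end{equation}
such that $WG$ is finite for all $G$. Each $W_k$ is, order by order in $a$, a
polynomial in the $x_{ij}$ with $\eps$-independent coefficients.

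\smallskip\noindent{\bf Step 2: Projection.}
By Lemma 2,
\begin{equation}
\pi(WG)=\pi(W)\,\pi(G).
\end{equation}
The projection of a structure is polynomial in $\eps$ and equals its four-dimensional
value at $\eps=0$. The left-hand side is therefore finite and has the same limit as
$WG$. Since $\pi(x_{ij})=\bar x_{ij}$ does not depend on $\eps$, the matrix
$\pi(W)-1$ consists of pure poles. Thus $Z=\pi(W)^{-1}$ has the form (\ref{Z}) and
satisfies (i).

\smallskip\noindent{\bf Step 3: Uniqueness and consequences.}
The amputated $n$-quark function is $1+{\cal O}(a)$ and is invertible. If $Z'$ is a
second solution, $Z^{-1}Z'$ is therefore finite. It also has the form (\ref{Z}), so it
equals 1.

The renormalized functions are finite for every $\mu$, so $\gamma$ is finite. In
$Z\gamma=dZ/d\ln\mu$ insert $da/d\ln\mu=-2\eps a+{\cal O}(\eps^0)$ and compare the terms
of order $\eps^0$. This gives (ii).

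The Lorentz, colour and permutation symmetries follow from uniqueness. Finally, $W$ can
be calculated from massless diagrams, in which every line carries an even number of
$\gamma$-matrices. The reduction in Lemma 1 preserves this parity, so $Z$ commutes with
each $\gamma_5^{(i)}$. $\square$

\medskip
Three comments are in order.
\begin{itemize}
\item The matrix $W$ is needed only in the proof. In a calculation one projects the
bare diagrams and subtracts poles in a space of fixed finite dimension. We call this the
$\pi$-scheme.
\item The renormalized operator $vZ^{-1}O^{(0)}$ is linear in $v$. Every Fierz identity
between tensors $v$ therefore holds for the renormalized operators.
\item $Q_+$ and $Q_-$ have opposite parity under the exchange of their two quark lines.
By (iii) they do not mix at any order, for any number of colours $N$ and flavours $f$.
\end{itemize}

\subsection{Matching}

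The projection also applies to the matching of $W$-boson exchange between two currents
$J$ and $J'$ with four different flavours. Each current is an operator (\ref{O}) with
$n=2$. Its renormalized form has to be multiplied by a finite factor $z_V$, fixed by the
vector Ward identity. By (iii) the same factor serves for the axial current.

The large-mass expansion holds diagram by diagram in $D$ dimensions \cite{Smirnov}. At
leading order in $1/M_W^2$ it factorizes the bare full amplitude into $C^{(0)}G$. Here
$C^{(0)}$ is the sum of the hard subgraphs at zero external momenta. Lemma 2 then gives,
to all orders,
\begin{equation}\label{match}
C=z_V^2\,Z_J^{-1}Z_{J'}^{-1}\,\pi(C^{(0)})\,Z .
\end{equation}
No evanescent operator enters, even though the infrared divergences of $C^{(0)}$ are
regulated dimensionally.

\subsection{Scheme Dependence}

We use the colour charge notation $T_{ij}=T^a_iT^a_j$ and $C_i=T^a_iT^a_i$, and define
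\begin{equation}
y_{ij}=\tfrac14x_{ij}^2,\qquad h_{ij}=y_{ij}-1 .
\end{equation}
Bars are omitted from now on. After projection,
$h_{ij}=-\vec\sigma_i\cdot\vec\sigma_j$ for two fields of equal chirality. It equals $3$
for spin zero and $-1$ for spin one. For opposite chiralities $h_{ij}=0$.

We will see in section 4.1 that the one-loop pole is $-aT_{ij}y_{ij}/\eps$ for each pair
of lines. A conventional scheme replaces $y_{ij}$ by $y_{ij}+\eps y'_{ij}$ plus an
evanescent operator, and does not subtract the term with $y'_{ij}$. Its operators are
therefore $(1+as)$ times ours, and
\begin{equation}\label{conv}
s=-\sum_{i<j}T_{ij}\,y'_{ij},\qquad
\gamma^{(1)}_{\rm conv}=\gamma^{(1)}+2\beta_0s+[s,\gamma^{(0)}],
\end{equation}
where $\beta_0=\frac{11}3C_A-\frac43T_Ff$.

For a bilinear with $m$ antisymmetrized $\gamma$-matrices, naive dimensional
regularization (NDR) has $y=(D-2m)^2/4$. Thus $y'=-4,-2,0$ for $m=0,1,2$. In particular
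$z_V=1-2C_Fa+\dots$

\subsection{Uniqueness and the Penguin Diagrams}

One may ask whether some other reduction to finitely many structures also respects
products. Such a reduction would represent the $x_{ij}$ by finite matrices obeying
(\ref{rel}).

\medskip\noindent{\bf Theorem 2.} \emph{Let $n\ge3$. Let $X_{ij}(\eps)=X_{ji}(\eps)$ be
finite matrices, given as power series in $\eps$, that obey (\ref{rel}). Then there is a
matrix $U=1+{\cal O}(\eps)$ with $X_{ij}(\eps)=UX_{ij}(0)U^{-1}$ for all $i,j$.}

\smallskip\noindent\emph{Proof.} Take anticommuting matrices $e_1,\dots,e_n$ with
$e_i^2=1$ and set $L_{ij}(\eps)=\frac12e_ie_j\otimes X_{ij}(\eps)$. From (\ref{rel}),
\[
L_{ji}=-L_{ij},\qquad [L_{ij},L_{jk}]=L_{ik},\qquad [L_{ij},L_{kl}]=0
\]
for distinct indices. These are the commutation relations of $so(n)$, which is
semisimple.

Whitehead's lemma states that the first cohomology of a semisimple Lie algebra vanishes
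in every finite-dimensional module \cite{Jacobson}. The deformation can hence be removed
order by order in $\eps$: there is $\Phi=1+{\cal O}(\eps)$ with
$L_{ij}(\eps)\Phi=\Phi L_{ij}(0)$.

Multiply this equation from the left by $(e_ie_j)^{-1}$ and take the normalized trace over
the first factor. The result is $X_{ij}(\eps)U=UX_{ij}(0)$, where $U$ is the normalized
partial trace of $\Phi$. $\square$

\medskip
Consequently, a reduction that respects products and becomes the four-dimensional algebra
at $\eps=0$ is $\pi$, up to a change of basis. In particular the eigenvalues of $x_{ij}$
cannot depend on $\eps$.

If two lines are joined through $\gamma_\nu$, then $x_{ij}$ acts by
$\gamma_\mu\gamma_\nu\gamma_\mu=(2-D)\gamma_\nu$, which does depend on $\eps$. The
conventional operators $\Gamma\otimes\Gamma$ join their lines in this way, so no choice of
their evanescent operators gives a reduction of the above kind. Penguin diagrams also join
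two lines of the operator, and for this reason they lie outside the method.

\section{Explicit Calculation of the Two-Loop Anomalous Dimension}

\subsection{Generalities}

We consider colour singlet operators, for which
$\sum_{j\ne i}T_{ij}=-C_i$. We use the Feynman gauge and set masses and external momenta to
zero. A vertex on line $i$, together with the adjacent propagator of momentum $k$ flowing
towards the operator, gives $gT^a_i\,\sla k\gamma_\mu/k^2$.

Rescaling $a$ by a factor $1+{\cal O}(\eps)$ leaves minimal counterterms unchanged. We can
therefore use the measure $\int dk^2(k^2)^{1-\eps}$ times the angular average. The last
integration is restricted to $k^2>1$, which regulates the infrared. It gives $1/\eps$ at one
loop and $1/(2\eps)$ at two loops.

Let $\hat k$ be the unit vector along $k$ and
$\kappa_{ij}=(\hat k\cdot\gamma^{(i)})(\hat k\cdot\gamma^{(j)})$. Then
\begin{equation}
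\kappa_{ij}^2=1,\qquad [\kappa_{ij},x_{ij}]=0,\qquad
\kappa_{ij}\kappa_{ik}=\kappa_{jk},\qquad \langle\kappa_{ij}\rangle=x_{ij}/D .
\end{equation}

One-gluon exchange between lines $i$ and $j$ gives
$-aT_{ij}\langle\kappa_{ij}\rangle x_{ij}/\eps=-aT_{ij}y_{ij}(1/\eps+1/2+\dots)$. Including
$Z_q=1-aC_i/\eps$ for each line, we obtain
\begin{equation}\label{master1}
\gamma^{(0)}=2\sum_{i<j}T_{ij}\,h_{ij}.
\end{equation}

By (\ref{master}), a two-loop diagram together with its counter-diagram contributes to
$\gamma^{(1)}$ its simple pole multiplied by $-4$. Feynman parameters give the three
subintegrals that we need, up to ${\cal O}(\eps)$:
\begin{align}
\int_l\frac{l_\alpha l_\beta}{l^4(l-k)^2}
&=(k^2)^{-\eps}\Big[\tfrac14\big(\tfrac1\eps+1\big)\delta_{\alpha\beta}
+\tfrac12\hat k_\alpha\hat k_\beta\Big],\label{I1}\\
\int_l\frac{l_\alpha(l-k)_\beta}{l^2(l-k)^4}
&=(k^2)^{-\eps}\Big[\tfrac14\big(\tfrac1\eps+1\big)\delta_{\alpha\beta}
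-\tfrac12\hat k_\alpha\hat k_\beta\Big],\label{I2}\\
\int_l\frac{l_\alpha(k-l)_\beta}{l^4(k-l)^4}
&=(k^2)^{-1-\eps}\Big[\hat k_\alpha\hat k_\beta-\tfrac12\delta_{\alpha\beta}\Big].\label{I3}
\end{align}

We also need one algebraic identity. For $(A,B,C)=(x_{ij},x_{jk},x_{ik})$ the relations
(\ref{rel}) give $ABC+CBA=2(A^2+C^2-B^2)$ and $[A^2,C^2]=4(ABC-CBA)$. Hence
\begin{equation}\label{tri}
x_{ij}x_{jk}x_{ik}=4(y_{ij}+y_{ik}-y_{jk})+2[y_{ij},y_{ik}].
\end{equation}
The same relations show that $A^2+B^2+C^2$ commutes with $A$, $B$ and $C$. It follows that
$[y_{ij},y_{ik}]$ is totally antisymmetric in $i,j,k$.

\subsection{Two-Line Diagrams}

We drop the indices $ij$ in this subsection.

\smallskip\noindent{\bf Ladder.} The colour factor is $T^2$. By (\ref{I1}) the inner loop
gives $(1/\eps+1)y+\kappa x/2$, and the outer loop multiplies it by $\kappa x$. The diagram
and its counter-diagram add up to
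\begin{equation}\label{lad}
\frac1{2\eps}\Big[\Big(\frac1\eps+\frac32\Big)y^2+2y\Big]
-\frac1\eps\Big(\frac1\eps+\frac12\Big)y^2
=-\frac{y^2}{2\eps^2}+\frac1\eps\Big(\frac{y^2}4+y\Big).
\end{equation}
The subtracted term is the complete counter-diagram. It has no separate evanescent part.

\smallskip\noindent{\bf Crossed ladder.} The colour factor is $T^2+C_AT/2$, and there is no
subdivergence. By (\ref{I3}) the pole is
\begin{equation}
\frac1{2\eps}\Big\langle\hat k_\alpha\hat k_\beta
\big(\hat k_\rho\hat k_\sigma-\tfrac12\delta_{\rho\sigma}\big)\Big\rangle\,
\gamma_\alpha\gamma_\mu\gamma_\rho\gamma_\nu\otimes
\gamma_\beta\gamma_\nu\gamma_\sigma\gamma_\mu ,
\end{equation}
where the Dirac algebra may be done at $D=4$. The term with four unit vectors gives $4$. In
the other term we use
$\gamma_\mu\gamma_\rho\gamma_\nu\otimes\gamma_\nu\gamma_\rho\gamma_\mu=20x-x^3$ and find
$2y^2-10y$. The pole is therefore
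\begin{equation}\label{cross}
(y^2-5y+2)/\eps .
\end{equation}

The two diagrams together contribute to $\gamma^{(1)}$
\begin{equation}\label{two}
T^2(3+6h-5h^2)-2C_AT(h^2-3h-2).
\end{equation}

\subsection{Three-Line Diagrams}

\noindent{\bf Two exchanges.} Let line $i$ exchange the inner gluon with line $j$ and the
outer gluon with line $k$. The colour factor is $T_{ij}T_{ik}$. By (\ref{I2}) the inner loop
gives $(1/\eps+1)y_{ij}-\kappa_{ij}x_{ij}/2$, and the outer loop multiplies it by
$\kappa_{ik}x_{ik}$. After the same subtraction as in (\ref{lad}), the simple pole is
\begin{equation}\label{three}
\tfrac14y_{ij}y_{ik}-\tfrac1{16}x_{ij}x_{jk}x_{ik}
=\tfrac14\Big(h_{jk}+\tfrac12\{h_{ij},h_{ik}\}\Big),
\end{equation}
where we have used (\ref{tri}). This is symmetric in $j$ and $k$. The two orderings of the
gluons thus combine to the colour factor $\{T_{ij},T_{ik}\}$.

\smallskip\noindent{\bf Triple-gluon vertex.} With $p_1+p_2+p_3=0$ the diagram is
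\begin{equation}
-if^{abc}T^a_1T^b_2T^c_3\iint
\frac{\sla p_1\gamma_\mu\otimes\sla p_2\gamma_\nu\otimes\sla p_3\gamma_\rho}
{p_1^4\,p_2^4\,p_3^4}
\big[\delta_{\mu\nu}(p_1-p_2)_\rho+\text{cyclic}\big].
\end{equation}
It has no subdivergence. Apply (\ref{I3}) to the first term in the bracket, each time keeping
fixed the momentum that occurs twice. The totally symmetric tensor cancels between $p_1$ and
$p_2$, which leaves
\begin{equation}
-\frac1{16\eps}[x_{23},x_{13}]\,x_{12}
=-\frac1\eps\Big(\tfrac12(y_{23}-y_{13})+\tfrac14[y_{12},y_{13}]\Big).
\end{equation}
In the cyclic sum only the commutator survives. Since
$if^{abc}T^a_1T^b_2T^c_3=[T_{12},T_{13}]$, the pole is
\begin{equation}\label{ggg}
\frac3{4\eps}\,[T_{12},T_{13}]\,[h_{12},h_{13}].
\end{equation}

Exchanges within two disjoint pairs of lines factorize. After subtraction they have only a
double pole.

\subsection{Vertex and Self-Energy Corrections}

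All remaining diagrams are one-gluon exchanges with a vertex or self-energy correction. In
each of them, one of the two lines carries only two $\gamma$-matrices. By the reduction in
Lemma 1 the result is linear in $h_{ij}$. The colour factor is $T_{ij}$ times $C_i$, $C_j$,
$C_A$ or $T_Ff$. Through $C_i=-\sum_{j\ne i}T_{ij}$, the two-loop field renormalization takes
the same form.

These contributions thus add up to $\sum_{i<j}T_{ij}(u+wh_{ij})$. Here $u$ and $w$ are linear
in $(C_i+C_j)/2$, $C_A$ and $\beta_0$, with universal coefficients. We can fix them from
bilinear operators, for which $T_{12}=-C_F$.

In NDR the vector current has no anomalous dimension. For the scalar density
$\gamma^{(1)}=-\gamma_m^{(1)}$, with \cite{Tarrach}
\[
\gamma_m^{(1)}=C_F\big(3C_F+\tfrac{97}3C_A-\tfrac{20}3T_Ff\big).
\]
By (\ref{conv}), the values in the $\pi$-scheme are
\begin{equation}
\gamma^{(1)}\big|_{h=0}=4\beta_0C_F,\qquad
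\gamma^{(1)}\big|_{h=3}=C_F(3\beta_0-3C_F-14C_A).
\end{equation}
Subtracting (\ref{two}), we find
\begin{equation}\label{uw}
u=\tfrac32(C_i+C_j)-4C_A-4\beta_0,\qquad
w=-4(C_i+C_j)+\tfrac{14}3C_A+\tfrac13\beta_0 .
\end{equation}

The tensor current, with $h=-1$ and $s=0$, provides a check. We obtain
$C_F(\frac{257}9C_A-19C_F-\frac{52}9T_Ff)$, which is the known value \cite{BG}.

\subsection{The Complete Result}

Adding (\ref{two}), (\ref{three}), (\ref{ggg}) and (\ref{uw}) with the appropriate factors
gives, for any $n$,
\begin{align}
\gamma^{(1)}={}&\sum_{i<j}T_{ij}\Big[\tfrac13\beta_0(h_{ij}-12)
+\tfrac23C_Ah_{ij}(16-3h_{ij})+\tfrac12(C_i+C_j)(3-8h_{ij})\Big]\nonumber\\
&+\sum_{i<j}T_{ij}^2\,(3+6h_{ij}-5h_{ij}^2)\nonumber\\
&-\sum_i\sum_{\substack{j<k\\ j,k\ne i}}\{T_{ij},T_{ik}\}
\Big(h_{jk}+\tfrac12\{h_{ij},h_{ik}\}\Big)\nonumber\\
&-3\sum_{i<j<k}[T_{ij},T_{ik}]\,[h_{ij},h_{ik}].\label{master2}
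\end{align}

Two simplifications follow from the algebra of Pauli matrices.
\begin{itemize}
\item The bracket in the third line vanishes unless $j$ and $k$ have the same chirality and
$i$ has the opposite one. It then equals $h_{jk}$.
\item The last line contributes only when all three fields have the same chirality.
\end{itemize}

\section{Applications}

No result for operators with more than two fields was used to derive (\ref{master2}). The
comparisons below are therefore independent tests.

\subsection{Current--Current Operators}

Label the antiquarks by $1,3$ and the quarks by $2,4$. On $Q_\pm$ we have $h_{13}=h_{24}=3$,
all other $h_{ij}=0$, and
\[
T_{13}=T_{24}=t\equiv\pm\frac{N\mp1}{2N}.
\]
In addition $T_{34}=T_{12}$, $T_{23}=T_{14}$ and $T_{12}+T_{14}=-C_F-t$. The quark--antiquark
eigenvalues $-C_F$ and $1/2N$ imply
\[
T_{12}^2+T_{14}^2=\Big(C_F-\frac1{2N}\Big)(C_F+t)+\frac{C_F}N .
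\]
Using $C_F/N=2t^2+2t/N$, we obtain
\begin{equation}
\gamma_\pm^{(0)}=12t,\qquad
\gamma_\pm^{(1)}=t\Big(N+\frac{57}N\mp21\Big)+(8C_F+2t)\beta_0 .
\end{equation}

The scheme of \cite{BW,Buras} has $y'=-1$ for the pairs $13$ and $24$, and $y'=-2$ for the
others. Thus $s=-4C_F-2t$, and (\ref{conv}) gives
\begin{equation}
\gamma^{(1)}_{\pm,\rm NDR}=t\Big(\mp21+\frac{57}N-\frac{19}3N+\frac43f\Big).
\end{equation}
This is the result of Buras and Weisz.

For the matching, a gluon exchanged between the two currents gives
$aT_{ij}y_{ij}(1/\eps+3/2+\ln\mu^2/M_W^2)$. On the tree-level colour structure
$T_{14}=-T_{24}$, so the four pairs add up to $\sum T_{ij}y_{ij}=6t$. Then (\ref{match})
yields
\begin{equation}
C_\pm=1+a\Big(6t\ln\frac{\mu^2}{M_W^2}+9t-4C_F\Big).
\end{equation}
Subtracting $s$ from the constant gives the known NDR value $B_\pm=11t$ \cite{BW}.

\subsection{Scalar Operators and Baryon Currents}

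The last line of (\ref{master2}) does not contribute to $Q_\pm$. It is tested by the SLL
sector of \cite{BMU}. In the basis
$(P_L\otimes P_L,\ \sigma_{\mu\nu}P_L\otimes\sigma_{\mu\nu}P_L)$, with
$\sigma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$, the scheme of that paper has
$y_{12}={\rm diag}(4-4\eps,0)$ and
\[
y_{24}=\begin{pmatrix}1-\frac\eps2&\frac14\\12-20\eps&3-\frac32\eps\end{pmatrix},\qquad
y_{14}=\begin{pmatrix}1-\frac\eps2&-\frac14\\-12+20\eps&3-\frac72\eps\end{pmatrix}.
\]

Consider the mixing of the colour singlet scalar operator into the colour-crossed tensor
operator. The first two lines of (\ref{master2}) give $\beta_0/6+11N/6+2/N$. The last line
gives $3N$, and the conversion (\ref{conv}) gives $-N/2$. The sum is
\begin{equation}
\frac{89}{18}N+\frac2N-\frac f9 ,
\end{equation}
in agreement with $\gamma_{23}^{(1)\rm SLL}$ in eq.~(3.9) of \cite{BMU}.

For baryon currents at $N=3$ we have $T_{ij}=-2/3$. The spin $(\frac32,0)$ and $(1,\frac12)$
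currents, and the spin $(\frac12,0)$ currents of equal and of mixed chirality, have
respectively
\begin{equation}
\gamma^{(1)}=36+\tfrac{26}3\beta_0,\quad \tfrac{92}9+\tfrac{74}9\beta_0,\quad
-12+\tfrac{22}3\beta_0,\quad -\tfrac{76}3+\tfrac{22}3\beta_0 .
\end{equation}
The scheme of \cite{KM} has $y'=-1/2$ and hence $s=-1$. With this shift, all four values agree
with eq.~(35) of that paper.

\subsection{Six-Quark Operators}

We now consider all colour singlet Lorentz scalars made of six quarks, at $N=3$. Up to parity
they have the chiralities $R^6$ or $L^2R^4$.

Let $P^c$, $P^s$ and $P^f$ exchange the colour, spin and flavour of a pair. Then
$T=P^c/2-1/6$ and $T^2=2/9-T/3$. For equal chiralities, $h=1-2P^s$ and Fermi statistics gives
$P^cP^s=-P^f$, so that
\[
Th=T+P^f+P^s/3 .
\]
We denote by $\phi$ the sum of $P^f$ over the right-handed pairs. It is the sum of the contents
of the flavour Young diagram of the right-handed quarks.

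Since $\sum T_{ij}=-4$, formula (\ref{master2}) takes the form
\begin{equation}\label{six}
\gamma^{(1)}=\big(16+\tfrac16\gamma^{(0)}\big)\beta_0+c .
\end{equation}
The constant $c$ receives three kinds of contributions.
\begin{itemize}
\item A pair of equal chirality contributes $-10T+\frac{32}3Th-\frac89h-\frac83$. A pair of
opposite chirality contributes $3T+\frac23$.
\item A triple of equal chirality contributes $-3V$, with
$V=[P^c_{ij},P^c_{ik}][P^s_{ij},P^s_{ik}]$. Each commutator is the difference of the two
3-cycles. Thus $V=0$ unless both the colour and the spin of the triple have mixed symmetry. In
that case $V=-3$ if the flavour has mixed symmetry, and $V=3$ otherwise.
\item A pair $jk$ and a quark $i$ of the opposite chirality contribute
$-h_{jk}\{T_{ij},T_{ik}\}$. With $\tau=T_{ij}+T_{ik}$, the anticommutator is
$-\frac56\tau-\frac29$ for a colour antitriplet pair and $\frac16\tau+\frac19$ for a sextet
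pair.
\end{itemize}
Each flavour representation below occurs once, so there is no mixing.

\medskip\noindent{\bf The case $R^6$.} The colour and spin diagrams are $(2,2,2)$ and $(3,3)$.
The allowed flavour diagrams are $(6)$, $(4,2)$, $(2,2,2)$ and $(3,1,1,1)$, with
$\phi=15,5,-3,-3$. We have $\sum h=9$ and $\sum Th=\phi-3$. Hence $\gamma^{(0)}=2\phi-6$, and the
pairs contribute $\frac{32}3\phi-40$.

A triple is colour antisymmetric with probability $1/5$, and spin symmetric with probability
$1/5$. Let $q$ be the probability that it is both. Let $p$ be the probability that its flavour is
totally symmetric or totally antisymmetric. The average of $V$ is then
\[
\langle V\rangle=6p-9q-\tfrac95 .
\]

The characters $\chi$ of a 3-cycle and dimensions $d$ of the four flavour diagrams give
$p=(1+2\chi/d)/3=1,\frac13,\frac15,\frac25$. For $(6)$ one has $q=1/5$. For diagrams with more
than two rows $q=0$, because both the triple and its complement would be flavour symmetric. The
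projector that defines $q$ has rank one in the 25-dimensional colour--spin space. Therefore
$\frac15+9q=1$ for $(4,2)$, and $q=4/45$.

Thus $\langle V\rangle=\frac{12}5,-\frac35,-\frac35,\frac35$. Summing over the twenty triples,
\begin{equation}
c=\tfrac{32}3\phi-40-60\langle V\rangle .
\end{equation}

\noindent{\bf The case $L^2R^4$.} The left-handed pair has spin zero and is a colour sextet or
antitriplet. The right-handed quarks have the spin diagram $(2,2)$. For a right-handed pair $jk$
with complement $lm$ this implies $h_{jk}=h_{lm}$, and the sum of $h$ over the six pairs is $6$.

In terms of the Casimirs of the three pairs, the sum of $\tau$ over the left-handed quarks is
$(C_{lm}-C_{jk}-C_L)/2$. For the left-handed pair, the sum of $\tau$ over the right-handed quarks
is $-C_L$.

\smallskip\emph{Sextet.} The right-handed colour diagram is $(2,2)$. The flavour diagrams are
$(4)$, $(2,2)$ and $(1^4)$, with $\phi=6,0,-6$, and $\gamma^{(0)}=2\phi$. The contributions to $c$
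are as follows.
\begin{itemize}
\item The pairs give $\frac{32}3\phi-\frac{74}3$.
\item The triples of equal chirality have $V=3,-3,3$ and give $-36,\,36,\,-36$.
\item For a right-handed pair the anticommutators add up to $\frac49-\frac12P^c_{jk}$. These pairs
give $\phi-\frac83$, and the left-handed pair gives $\frac13$.
\end{itemize}

\emph{Antitriplet.} The right-handed colour diagram is $(2,1,1)$. The flavour diagrams are $(3,1)$
and $(2,1,1)$, with $\phi=\pm2$, and $\gamma^{(0)}=2\phi-8$. The contributions are now the
following.
\begin{itemize}
\item The pairs give $\frac{32}3\phi-\frac{124}3$.
\item The values $V=0,3,-3$ are equally probable, so the triples of equal chirality give zero.
\item For a right-handed pair the anticommutators add up to
$-\frac7{18}-\frac1{12}P^c_{jk}-\frac5{12}P^c_{lm}$. These pairs give $\phi+\frac43$, and the
left-handed pair gives $-\frac23$.
\end{itemize}

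\begin{table}[htb]
\caption{Anomalous dimensions of the scalar six-quark operators in the $\pi$-scheme. The last
column gives the notation of \cite{BuW}.}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c||c|c||c|}\hline
$L$ flavour&$R$ flavour&$\gamma^{(0)}$&$\gamma^{(1)}$&\\ \hline
--&$(6)$&$24$&$20\beta_0-24$&$Q_4$\\
--&$(4,2)$&$4$&$\frac{50}3\beta_0+\frac{148}3$&$Q_1$\\
--&$(2,2,2)$&$-12$&$14\beta_0-36$&new\\
--&$(3,1,1,1)$&$-12$&$14\beta_0-108$&new\\ \hline
$(2)$&$(4)$&$12$&$18\beta_0+7$&$Q_5$\\
$(2)$&$(2,2)$&$0$&$16\beta_0+9$&$Q_3$\\
$(2)$&$(1^4)$&$-12$&$14\beta_0-133$&new\\ \hline
$(1,1)$&$(3,1)$&$-4$&$\frac{46}3\beta_0-\frac{52}3$&$Q_2$\\
$(1,1)$&$(2,1,1)$&$-12$&$14\beta_0-64$&new\\ \hline
\end{tabular}
\end{center}
\end{table}

The results are collected in table 1. We note the following.
\begin{itemize}
\item The five multiplets that exist for two flavours govern neutron--antineutron oscillations.
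Their constants $c$ agree with table I of Buchoff and Wagman \cite{BuW}.
\item The $\beta_0$ terms also agree after the shift (\ref{conv}), with $s=3/2$ for $Q_{4,5}$ and
$s=-11/2$ for $Q_{1,2,3}$. These are the values of $s$ for a diquark basis with $y'=-4$ inside a
diquark and $y'=-1/2$ between diquarks.
\item The four further multiplets are degenerate at one loop and split at two loops. Two of them
exist already for three flavours. One is the flavour singlet $(2,2,2)$, which has the quantum
numbers of the $H$ dibaryon.
\end{itemize}

\section{Final Remarks}

For penguin-free operators without derivatives, evanescent operators can be avoided at every order
of perturbation theory. After the vacuum projection the calculation takes place on the physical
basis, the counterterms are pure poles, and the four-dimensional symmetries are exact. The same
holds for the matching of $W$-boson exchange. At NLO, (\ref{conv}) connects the scheme to existing
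Wilson coefficients and matrix elements.

The method has definite limits. Theorem 2 shows that a reduction of this kind cannot include
penguin diagrams. We have not treated operators with derivatives, or matching calculations in
which a quark line connects two weak vertices. Theorem 1 applies at three and four loops, but we
have calculated explicit coefficients only through two loops.

\end{document}
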